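# Pluri-Lagrangian Continuum Limits of All Lattice GD Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vermeeren's continuum limit for pluri-Lagrangian systems requires a leading order cancellation in the discrete Lagrangian. This has confined its use in the lattice Gelfand–Dickey (GD) hierarchy to the orders $N\le4$. We remove the requirement: for any Lagrangian with a Laurent expansion in Miwa variables, the terms of positive degree define a continuous 2-form whose Euler–Lagrange equations are equivalent to the full expansion of the discrete corner equations. For every $N\ge3$ we prove that the limit of the lattice GD system is exactly the $N$-th GD hierarchy in potential form. We obtain explicit polynomial pluri-Lagrangian 2-forms for this hierarchy, one in $N-2$ fields and one in a single scalar field.

*Key words:* continuum limits; pluri-Lagrangian systems; Lagrangian multiforms; Gelfand–Dickey hierarchy

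## 1 Introduction

In [13, 14] Vermeeren derived continuous *pluri-Lagrangian* (or *Lagrangian multiform*) structures from discrete ones by expanding in the lattice parameters. His theorem assumes that the expansion contains only positive powers of both parameters. For the lattice GD equations of orders $3$ and $4$ he looked for suitable exact correction terms by hand. He asked for a general way to find such terms, regarding the higher orders as out of reach without one [14, Section 7.2.1].

We show that no correction is needed (Theorem 2.1). We also determine when one exists (Proposition 2.4), and show that none does for GD with $N\ge4$ (Proposition 4.1). We then find the limit of the lattice GD equations for all $N\ge3$ (Theorem 4.2), together with its pluri-Lagrangian structure (Theorem 4.4).

The use of Miwa variables in continuum limits goes back to [6, 15]. The lattice GD system is due to Nijhoff, Papageorgiou, Capel and Quispel [7], and its Lagrangian to Lobb and Nijhoff [5]. Corner equations for the Boussinesq case were studied in [9]. The link between these lattice equations and reductions of KP is well known, and the first step in the proof of Theorem 4.2 is a version of it. What we add there is the converse, to all orders.

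Lagrangian multiforms for all continuous GD hierarchies were constructed by Sleigh, Nijhoff and Caudrelier [11], by reducing a KP multiform. Their fields are the infinitely many coefficients of a dressing operator. Our forms need only $N-2$ fields, or one. A scalar potential of the type we use appears in [10] for the first two KP flows.

Section 2 contains the general limit procedure. Section 3 applies it to the ABS equations of type Q, and Section 4 to the GD hierarchies. We first recall the two variational principles.

### 1.1 The discrete pluri-Lagrangian principle

Let $U=(U^a)$ be a lattice field with finitely many components. Direction $i$ has parameter $\lambda_i$ and shift operator $T_i$. We write $U_i=T_iU$, and $U_S=T_SU$ with $T_S=\prod_{i\in S}T_i$. A discrete 2-form is a function $L_{ij}=L(U,U_i,U_j,U_{ij},\lambda_i,\lambda_j)=-L_{ji}$. Its exterior derivative is
$$\Delta L=(T_1-1)L_{23}+(T_2-1)L_{31}+(T_3-1)L_{12}.$$
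The action is critical on all discrete surfaces if and only if the *corner equations*
$$\mathcal E^a_S:=\frac{\partial\,\Delta L}{\partial U^a_S}=0,\qquad S\subset\{1,2,3\},$$
hold on every cube; see [4, 13]. Exact forms $(\Delta\eta)_{ij}=(T_i-1)\eta_j-(T_j-1)\eta_i$ do not contribute to $\Delta L$.

### 1.2 The continuous pluri-Lagrangian principle

We use infinitely many times $t_1,t_2,\dots$, with total derivatives $D_k$. Let $\mathcal A$ be the algebra of polynomials in the jet variables $u^a_I$, or of analytic functions of finitely many of them on a fixed domain. By an *ideal* we always mean one that is stable under all $D_k$.

For $\mathcal L=\sum_{i<j}\mathcal L_{ij}\,dt_i\wedge dt_j$, the critical fields are characterized by the *multi-time Euler–Lagrange equations* [12]. For each component $u$, each multi-index $I$ and distinct $i,j,k$, they read
$$\frac{\delta_{ij}\mathcal L_{ij}}{\delta u_{I\setminus t_k}}+\frac{\delta_{jk}\mathcal L_{jk}}{\delta u_{I\setminus t_i}}+\frac{\delta_{ki}\mathcal L_{ki}}{\delta u_{I\setminus t_j}}=0. \tag{1.1}$$
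Here $\delta_{ij}$ is the variational derivative in the directions $t_i,t_j$. A term is omitted if the time to be removed does not occur in $I$. The left-hand sides generate the *Euler–Lagrange ideal*.

The left-hand side of (1.1) equals $\delta_{ijk}(d\mathcal L)_{ijk}/\delta u_I$, and variational derivatives are related to partial derivatives by a unitriangular transformation. Hence the same ideal is generated by all $\partial(d\mathcal L)_{ijk}/\partial u_I$. This is the familiar formulation $\delta d\mathcal L=0$ [10, 11].

It is convenient to collect partial derivatives in a *symbol*. For a fixed component $u$, put
$$\widehat f=\sum_I\frac{\partial f}{\partial u_I}\,\xi^I\in\mathcal A[\xi_1,\xi_2,\dots],\qquad\text{so that}\qquad \widehat{D_kf}=(D_k+\xi_k)\widehat f .$$

## 2 Continuum limit procedure

### 2.1 Miwa variables

Fix $c\ne0$. Put $\kappa_k=(-1)^{k+1}c/k$ for $k\ge1$, and $\kappa_k=0$ for $k\le0$. Define
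$$D(\lambda)=\sum_{k\ge1}\kappa_k\lambda^kD_k,\qquad \xi(\lambda)=\sum_{k\ge1}\kappa_k\lambda^k\xi_k,\qquad T_\lambda=e^{D(\lambda)},\qquad \nabla_\lambda=T_\lambda-1 .$$
The Miwa correspondence replaces $U$ by a continuous field $u$, and $T_i$ by $T_{\lambda_i}$. We also write $\lambda,\mu$ for $\lambda_1,\lambda_2$.

We call $L$ *expandable* if this substitution turns $L$ and its first derivatives with respect to the field values into elements of $\mathcal A[[\lambda,\mu]][\lambda^{-1},\mu^{-1}]$, compatibly with the chain rule. A field-independent term may first be removed from $L$. Poles of any finite order are allowed.

The *corner ideal* is generated by all coefficients in the expansions of the $\mathcal E_S^a$.

### 2.2 Continuum limits of Lagrangian forms

Let $B(s)=s/(e^s-1)$. As in [13], we apply the Euler–Maclaurin operator in both directions:
$$\mathcal L_{\rm Miwa}(\lambda,\mu)=B(D(\lambda))\,B(D(\mu))\,L=\sum_{i,j\in\mathbb Z}\ell_{ij}\lambda^i\mu^j .$$
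We now discard every term with $i\le0$ or $j\le0$, and define
$$\mathcal L=\sum_{1\le i<j}\mathcal L_{ij}\,dt_i\wedge dt_j,\qquad \mathcal L_{ij}=\frac{\ell_{ij}}{\kappa_i\kappa_j}. \tag{2.1}$$
If there is nothing to discard, this is the form of [14, Theorem 2.1].

**Theorem 2.1.** *For every expandable $L$, the Euler–Lagrange ideal of $\mathcal L$ equals the corner ideal of $L$. If the expansion of $\Delta L$ vanishes on a field, then so does $d\mathcal L$.*

The discarded terms need not vanish or be exact. No equations are lost because dependence on a very high time shifts any pole into the range of positive powers. The next lemma makes this precise. We write $\xi_S=\sum_{i\in S}\xi(\lambda_i)$.

**Lemma 2.2.** *Let $M$ be a vector space with commuting operators $D_k$. For $S\subset\{1,2,3\}$, let $\mathcal E_S$ be a Laurent series in $\lambda_1,\lambda_2,\lambda_3$ with coefficients in $M[\xi_1,\dots,\xi_n]$, where $n\ge0$ is fixed. Suppose that*
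$$X=\prod_{i=1}^3B\big(D(\lambda_i)+\xi(\lambda_i)\big)\sum_Se^{\xi_S}\mathcal E_S$$
*has no term of strictly positive degree in all three $\lambda_i$. Then every $\mathcal E_S$ is zero.*

*Proof.* Replace $M$ by $M[\xi_1,\dots,\xi_n]$ and $D_k$ by $D_k+\xi_k$ for $k\le n$. Absorb the corresponding invertible factors of $e^{\xi_S}$ into $\mathcal E_S$. We may then assume that $\mathcal E_S$ is free of $\xi$, and that $\xi(\lambda)$ contains only the $\xi_k$ with $k>n$.

Write $B(d+s)e^{\varepsilon s}=\sum_{a\ge0}\beta_a^\varepsilon(d)s^a$ for $\varepsilon\in\{0,1\}$. Then
$$X=\sum_{a\in\mathbb N^3}X_a\prod_i\xi(\lambda_i)^{a_i},\qquad X_a=\sum_S\prod_i\beta_{a_i}^{\varepsilon_i}(D(\lambda_i))\,\mathcal E_S, \tag{2.2}$$
where $\varepsilon_i=1$ exactly when $i\in S$. There is an $m\ge0$ such that all exponents in all $X_a$ are at least $-m$.

Fix $a\in\{1,2\}^3$ and integers $\alpha_i\ge-m$. Choose $K$ larger than $n$, $m$ and all $\alpha_i+m$, and put $K_i=3^{i-1}K$. By hypothesis, the coefficient in $X$ of
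$$\prod_i\xi_{K_i}^{a_i}\,\lambda_i^{a_iK_i+\alpha_i}$$
is zero.

A contribution to this coefficient arises by taking $n_{ij}$ of the $a_j$ factors $\xi_{K_j}$ from powers of $\xi(\lambda_i)$. These factors carry $\lambda_i^{e_i}$, where $e_i=\sum_jn_{ij}K_j$. The rest of the power of $\lambda_i$ comes from some $X_b$, so $e_i\le a_iK_i+\alpha_i+m$. Since $K$ divides $e_i$, this gives $e_i\le a_iK_i$. The two sides have the same sum over $i$, so $e_i=a_iK_i$. As $n_{ij}\le2$, uniqueness of ternary expansions gives $n_{ij}=a_i\delta_{ij}$.

The coefficient is therefore $\prod_i\kappa_{K_i}^{a_i}$ times the coefficient of $\prod_i\lambda_i^{\alpha_i}$ in $X_a$. Hence $X_a=0$ for all $a\in\{1,2\}^3$.

Finally, the matrix $(\beta^\varepsilon_a(d))$, with $a\in\{1,2\}$ and $\varepsilon\in\{0,1\}$, has the value
$$\begin{pmatrix}-1/2&1/2\\ 1/12&1/12\end{pmatrix}$$
at $d=0$. It is thus invertible over $\mathbb C[[d]]$. Inverting it in each of the three directions in (2.2) gives $\mathcal E_S=0$. ∎

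*Proof of Theorem 2.1.* Since $B(D(\lambda))\nabla_\lambda=D(\lambda)$, we have
$$\prod_{i=1}^3B(D(\lambda_i))\,\Delta L=D(\lambda_3)\mathcal L_{\rm Miwa}(\lambda_1,\lambda_2)+\text{cyclic}. \tag{2.3}$$
The operator $D(\lambda)$ contains only positive powers of $\lambda$. For $i,j,k\ge1$, the coefficient of $\lambda_1^i\lambda_2^j\lambda_3^k$ in (2.3) is therefore $\kappa_i\kappa_j\kappa_k(d\mathcal L)_{ijk}$. This proves the second claim.

By the chain rule, $\widehat{\Delta L}=\sum_Se^{\xi_S}\mathcal E_S$ for each field component. So the symbol of (2.3) is the series $X$ of Lemma 2.2, and its coefficients of strictly positive degree generate the Euler–Lagrange ideal $\mathcal J$. They visibly lie in the corner ideal. The lemma, applied to $M=\mathcal A/\mathcal J$, gives the opposite inclusion. ∎

**Corollary 2.3.** *Substitute differential polynomials $u^a[\varphi]$ in finitely many new fields for the $u^a$. The Euler–Lagrange ideal of the resulting 2-form is generated by the coefficients, with respect to the $\lambda_i$ and $\xi_k$, of*
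$$\sum_a\mathcal E_S^a\;T_S\widehat{u^a},\qquad S\subset\{1,2,3\}. \tag{2.4}$$
*Here symbols are taken with respect to each new field, and $T_S$ acts on their coefficients.*

*Proof.* Now $\widehat{\Delta L}=\sum_Se^{\xi_S}\sum_a\mathcal E^a_S\,T_S\widehat{u^a}$. The $\widehat{u^a}$ involve only finitely many $\xi_k$, so the same proof applies. ∎

### 2.3 Leading order cancellation

The corrections sought in [14] can also be described. We allow formal 1-forms $\eta\in\mathcal A((\lambda))$, with $\Delta\eta=\nabla_\lambda\eta(\mu)-\nabla_\mu\eta(\lambda)$.

**Proposition 2.4.** *Let $L$ be expandable.*

*(a) Adding $\Delta\eta$ to $L$ changes $\mathcal L$ by an exact form.*

*(b) Let $\mathcal A$ be the polynomial algebra. There exist a formal 1-form $\eta$ and a field-independent $C$ with $L+\Delta\eta+C=O(\lambda\mu)$ if and only if $\Delta L=O(\lambda_1\lambda_2\lambda_3)$.*

*Proof.* Write $B(D(\lambda))\eta=\sum_j\eta^{(j)}\lambda^j$. Adding $\Delta\eta$ changes $\ell_{ij}$ by $\kappa_iD_i\eta^{(j)}-\kappa_jD_j\eta^{(i)}$. This proves (a).

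In (b), necessity holds because $\Delta L$ is unchanged by $\Delta\eta+C$, and $\nabla_\lambda=O(\lambda)$.

For sufficiency, choose $C$ to remove the constant terms of all $\ell_{ij}$, and fix $j\le0$. By (2.3), $D_1\ell_{ij}=0$ for $i\le0$, so these $\ell_{ij}$ vanish. Also by (2.3), the polynomials $\theta_i=\ell_{ij}/\kappa_i$, $i\ge1$, satisfy $D_k\theta_i=D_i\theta_k$.

In the usual symbolic representation of differential polynomials of degree $n\ge1$, the operator $D_k$ is multiplication by $\xi^{(1)}_k+\dots+\xi^{(n)}_k$. These linear forms are pairwise coprime. Hence $\theta_i=D_if_j$ for some $f_j\in\mathcal A$. Taking $\eta^{(j)}=-f_j$ for $j\le0$, and $\eta^{(j)}=0$ otherwise, gives the cancellation. ∎

## 3 ABS equations of type Q

For the equations Q1–Q4 of [1], the Lagrangians of [14, Section 3.1] have the form
$$L_{12}=\Lambda(V,V_1,\lambda_1^2)-\Lambda(V,V_2,\lambda_2^2)-\Lambda(V_1,V_2,\lambda_1^2-\lambda_2^2),$$
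up to a field-independent term. The derivatives of $\Lambda(V,W,\alpha)$ with respect to $V$ and $W$ are $\Psi(V,W,\alpha)$ and $\Psi(W,V,\alpha)$, where $\Psi$ is odd in $\alpha$. The quad equation in three-leg form is
$$Q_{12}:=\Psi(V_1,V,\lambda_1^2)-\Psi(V_1,V_{12},\lambda_2^2)-\Psi(V_1,V_2,\lambda_1^2-\lambda_2^2)=0 .$$
The leg functions chosen there expand in power series, and the short legs vanish when their parameter is set to zero. In particular $Q_{12}|_{\lambda_2=0}=0$.

**Proposition 3.1.** *For these Lagrangians, the Euler–Lagrange ideal of the form (2.1) is generated by the coefficients of $Q_{12}$.*

*Proof.* The function $\Delta L$ does not depend on $V$ or $V_{123}$, and
$$\frac{\partial\Delta L}{\partial V_1}=Q_{13}-Q_{12},\qquad \frac{\partial\Delta L}{\partial V_{12}}=T_1Q_{23}-T_2Q_{13}.$$
These expressions and their cyclic permutations lie in the ideal generated by the coefficients of $Q_{12}$. Setting $\lambda_3=0$ in the first gives the reverse inclusion. Now apply Theorem 2.1. ∎

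So for these forms, before alien derivatives are eliminated, the variational principle is equivalent to the expanded quad equation to all orders. A different multiform for the Krichever–Novikov hierarchy, based on generating PDEs, is given in [8].

## 4 Gelfand–Dickey hierarchies

From now on $N\ge3$ and $c=1$.

### 4.1 The lattice equations and their Lagrangian

The fields are $V^{[j]},W^{[j]}$ for $0\le j\le N-2$, with $V^{[0]}=W^{[0]}=U$. Put $p=1/\lambda$, $q=1/\mu$ and
$$V(z)=1+\sum_jV^{[j]}z^{-j-1},\qquad W(z)=1-\sum_jW^{[j]}z^{-j-1},\qquad \Gamma=p-q+U_2-U_1 .$$
For a series $f$ in $z^{-1}$ define, expanding at $z=\infty$,
$$\langle f\rangle=\operatorname{res}_z\frac{z^Nf(z)}{(z+p)(z+q)},$$
where $\operatorname{res}_z$ is the coefficient of $z^{-1}$. Then $\langle z^{-n}\rangle=\gamma_{N-1-n}$, where
$$\gamma_m=\frac{(-p)^{m+1}-(-q)^{m+1}}{q-p}\quad(m\ge0),\qquad\gamma_m=0\quad(m<0).$$
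Set
$$\begin{aligned}
F&=(z+q)W_2-(z+p)W_1+\Gamma W,\\
E&=(z+p)V_2-(z+q)V_1-\Gamma V_{12},\\
Q&=\langle WV_{12}\rangle-\gamma_{N-1}\frac{p-q}{\Gamma}.
\end{aligned}$$
Both $F$ and $E$ are $O(z^{-1})$. Let $F^{(n)}$ and $E^{(n)}$ be their coefficients of $z^{-n}$. The lattice GD system is
$$F^{(n)}=E^{(n)}=0\quad(1\le n\le N-2),\qquad Q=0. \tag{4.1}$$
These are equations (7.1)–(7.3) of [14], except that the term $(p^N-q^N)/\Gamma$ carries a factor $(-1)^{N+1}$. This factor is present in the Lagrangian given there, and is needed for the zero field to be a solution.

Our Lagrangian is
$$L=(-1)^{N+1}(p^N-q^N)\log\frac{\Gamma}{p-q}+\langle WE\rangle,\qquad\text{with } V^{[N-2]}=W^{[N-2]}=0. \tag{4.2}$$
Writing out the residue shows that this is the Lobb–Nijhoff Lagrangian in the form [14, (7.5)], up to a field-independent term and the exact form of $\eta_i=-\operatorname{res}_z z^NV_i/(z+\lambda_i^{-1})$.

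Retaining the fields $V^{[N-2]}$ and $W^{[N-2]}$ in (4.2) would only add the exact form of $\eta_i=(\lambda_i^{-1}+U)V_i^{[N-2]}$. Hence $\Delta L$ is the same in both versions.

Under the Miwa correspondence,
$$\frac{\Gamma}{p-q}=1+\lambda\mu\,\frac{T_\mu u-T_\lambda u}{\mu-\lambda}$$
is an invertible power series. So $L$ is expandable, with polynomial coefficients.

Give $v^{[j]}$ and $w^{[j]}$ weight $j+1$, give $D_k$ weight $k$, and give $p,q,z$ weight $1$. Then the equations (4.1) are homogeneous, and $\mathcal L_{ij}$ is homogeneous of weight $N+i+j$.

**Proposition 4.1.** *If $N\ge4$, there is no 1-form $\eta$ and no field-independent $C$ such that $L+\Delta\eta+C=O(\lambda\mu)$ identically in the fields.*

*Proof.* The coefficient of $\lambda^1\mu^0$ in $\Delta\eta$ is a total $t_1$-derivative. On the other hand, $W^{[N-3]}$ enters $L$ only through the term $-W^{[N-3]}E^{(1)}$, and $E^{(1)}$ equals $V_2^{[1]}-V_1^{[1]}$ plus terms in $U$. So the coefficient of $\lambda^1\mu^0$ in $L$ has variational derivative $D_1v^{[1]}+(\text{terms in }u)\neq0$ with respect to $w^{[N-3]}$. It is not a total derivative plus a constant. ∎

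In particular, the 1-form proposed for $N=4$ in [14] cannot produce the cancellation identically. By Theorem 2.1 and Proposition 2.4(a), the terms of positive degree nevertheless give a valid 2-form.

### 4.2 Continuum limit of lattice GD$N$

We work with formal power series in $t_1,t_2,\dots$. This also covers smooth fields, which satisfy a polynomial differential equation exactly when their Taylor series at all points do. Let $\partial=\partial/\partial t_1$. A *dressing solution* is an operator
$$\Phi=1-\sum_{j\ge0}w^{[j]}\partial^{-j-1}$$
such that $P=\Phi\partial^N\Phi^{-1}$ is a differential operator and $D_k\Phi=-(P^{k/N})_-\Phi$ for all $k$. Then $P$ solves the GD hierarchy $D_kP=[(P^{k/N})_+,P]$, and every solution $P=\partial^N+a_2\partial^{N-2}+\dots+a_N$ arises in this way.

Define $v^{[j]}$ by $\Phi^{-1}=1+\sum_j\partial^{-j-1}v^{[j]}$. Then $v^{[j]}=\nu_j[w]$, where $\nu_j-w^{[j]}$ is a polynomial in $w^{[0]},\dots,w^{[j-1]}$ and their $t_1$-derivatives. Let $v(z),w(z)$ be the generating series as in Section 4.1, without truncation. We use the following standard facts [2, 3].

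**(i)** Any $\Phi$ at $t_2=t_3=\dots=0$ for which $P$ is differential extends uniquely to a dressing solution.

**(ii)** Let $\zeta=\sum t_kz^k$, $\psi=w(z)e^{\zeta}$ and $\psi^*=v(z)e^{-\zeta}$. Then
$$D_k\psi=(P^{k/N})_+\psi,\qquad D_k\psi^*=-\big((P^{k/N})_+\big)^*\psi^*,\qquad P\psi=z^N\psi,$$
and $\operatorname{res}_z(\psi_I\psi^*_J)=0$ for all multi-indices $I,J$.

**(iii)** There is a tau function $\tau$ with
$$w(z)=\frac{T_{-1/z}\tau}{\tau},\qquad v(z)=\frac{T_{-1/z}^{-1}\tau}{\tau}. \tag{4.3}$$

Adding a term $s\,\partial^{-n}$ to $\Phi$ changes $\Phi\partial^N\Phi^{-1}$ by $-N(\partial s)\partial^{N-1-n}$ plus terms of lower order. This has two consequences. First, $P=(\Phi\partial^N\Phi^{-1})_+$ depends only on $w^{[0]},\dots,w^{[N-2]}$. Second, these coefficients can be prescribed arbitrarily at $t_2=t_3=\dots=0$, and the remaining ones found by successive integrations so that (i) applies.

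Let $K_{kj}[w]$ be the coefficient of $\partial^{-j-1}$ in $(P^{k/N})_-\Phi$. We obtain a closed system, the *potential GD hierarchy*:
$$D_kw^{[j]}=K_{kj}[w],\qquad v^{[j]}=\nu_j[w],\qquad 0\le j\le N-2,\quad k\ge2. \tag{4.4}$$
By uniqueness for formal evolution equations, its solutions are exactly the truncations of dressing solutions.

**Theorem 4.2.** *The coefficients of the Miwa expansion of (4.1) generate the same ideal as the equations (4.4). In particular, the continuum limit consists of $N-2$ constraints and a hierarchy of $(1+1)$-dimensional evolution equations in $N-1$ fields, in which every $N$-th flow is trivial.*

*Proof.* Let $\mathcal I\subset\mathcal A$ be the ideal generated by the expansion of (4.1). Let $\mathcal R\subset\mathcal A$ be the algebra generated by $w^{[0]},\dots,w^{[N-2]}$ and their $t_1$-derivatives. Write $a=-p$ and $b=-q$.

*Step 1: dressing solutions satisfy (4.1).* Here we may use the untruncated series. Since $T_\lambda e^\zeta=(1+\lambda z)e^\zeta$, we have
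$$Fe^\zeta=qT_\mu\psi-pT_\lambda\psi+\Gamma\psi .$$
By (ii), each coefficient with respect to $\lambda,\mu$ is a differential operator in $\partial$ applied to $\psi$. It is also $O(z^{-1})e^\zeta$, which forces that operator to be zero. So $F=0$. The same argument applied to $(T_\lambda^{-1}T_\mu^{-1}E)e^{-\zeta}$ and $\psi^*$ gives $E=0$.

Substituting $z=-p$ in $F=0$ and using (4.3), we find
$$\Theta:=\frac{T_\lambda\tau\,T_\mu\tau}{\tau\,T_\lambda T_\mu\tau}=\frac{p-q}{\Gamma}.$$
For a Laurent series $f$ in $z^{-1}$, one checks on monomials that
$$\operatorname{res}_z\frac{f(z)}{(z+p)(z+q)}-\lambda\mu\operatorname{res}_z\sum_{m,n\ge0}(-\lambda z)^m(-\mu z)^nf(z)=\frac{f(a)-f(b)}{a-b}.$$
Take $f=z^Nw\,T_\lambda T_\mu v$. The second residue is $\operatorname{res}_z(z^N\psi\,T_\lambda T_\mu\psi^*)$, which vanishes by (ii). By (4.3), $f(a)=a^N\Theta$ and $f(b)=b^N\Theta$. Hence $\langle w\,T_\lambda T_\mu v\rangle=\gamma_{N-1}\Theta$, that is, $Q=0$.

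*Step 2: $\mathcal A=\mathcal R+\mathcal I$.* Let $\mathfrak m$ be the ideal generated by all jet variables. It contains $\mathcal I$. Consider
$$M=\mathfrak m/(\mathcal I+\mathfrak m^2+D_1\mathfrak m).$$
It suffices to show that $M$ is spanned by the $w^{[j]}$. Indeed, each homogeneous element of $\mathfrak m$ is then, modulo $\mathcal I$, a linear combination of the $w^{[j]}$, of products of elements of lower weight, and of $t_1$-derivatives of elements of lower weight. Induction on the weight gives the claim.

In $M$ only linear terms survive, and $D_1=0$. The equations $F^{(j+1)}=E^{(j+1)}=0$ at $\mu=0$ become
$$\nabla_\lambda w^{[j+1]}=a\nabla_\lambda w^{[j]},\qquad\nabla_\lambda v^{[j+1]}=a\nabla_\lambda v^{[j]}.$$
Therefore
$$\nabla_\lambda w^{[j]}=\nabla_\lambda v^{[j]}=a^j\nabla_\lambda u,\qquad0\le j\le N-2. \tag{4.5}$$
Since $\nabla_\lambda=O(\lambda^2)$ on $M$, the case $j=N-2$ gives $\nabla_\lambda u=O(\lambda^N)$.

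The case $j=1$ gives $a\nabla_\lambda\nabla_\mu u=\nabla_\lambda\nabla_\mu w^{[1]}=b\nabla_\lambda\nabla_\mu u$, so $\nabla_\lambda\nabla_\mu u=0$. Consequently
$$T_\lambda T_\mu v^{[j]}=v^{[j]}+a^j\nabla_\lambda u+b^j\nabla_\mu u .$$

The equation $Q=0$ reads in $M$
$$\sum_{j=0}^{N-2}\gamma_{N-2-j}\big(T_\lambda T_\mu v^{[j]}-w^{[j]}\big)+\gamma_{N-1}\frac{\nabla_\lambda u-\nabla_\mu u}{a-b}=0 .$$
Multiply by $a-b$, and use $(a-b)\sum_j\gamma_{N-2-j}a^j=Na^{N-1}-\gamma_{N-1}$ together with its counterpart for $b$. The result is $\chi(\lambda)=\chi(\mu)$, where
$$\chi(\lambda)=\sum_{j=0}^{N-2}a^{N-1-j}\big(v^{[j]}-w^{[j]}\big)+Na^{N-1}\nabla_\lambda u .$$
So $\chi$ is independent of $\lambda$. The sum contains only negative powers of $\lambda$, and the last term only positive powers. Hence $v^{[j]}=w^{[j]}$ and $\nabla_\lambda u=0$ in $M$.

By (4.5), $D(\lambda)w^{[j]}=B(D(\lambda))\nabla_\lambda w^{[j]}=0$. Thus all derivatives vanish in $M$, and $M$ is spanned by the $w^{[j]}$.

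*Step 3.* Let $\mathcal I'$ be the ideal of differential polynomials that vanish on all dressing solutions. The initial data are arbitrary, so $\mathcal I'\cap\mathcal R=0$. By Step 1, $\mathcal I\subset\mathcal I'$, and Step 2 then gives $\mathcal I=\mathcal I'$.

The ideal of (4.4) also lies in $\mathcal I'$ and spans $\mathcal A$ together with $\mathcal R$. So it too equals $\mathcal I'$. Finally, $(P^{k/N})_-=0$ when $N$ divides $k$, so those flows are trivial. ∎

### 4.3 Pluri-Lagrangian structure

The Lagrangian (4.2) involves only the $2N-5$ fields with index at most $N-3$. We first show that its corner equations recover the two missing fields in the continuum limit.

**Proposition 4.3.** *Fields $v^{[j]},w^{[j]}$, $0\le j\le N-3$, satisfy the expanded corner equations of $L$ if and only if they extend to a solution of the expansion of (4.1). The extension is unique up to adding the same constant to $v^{[N-2]}$ and $w^{[N-2]}$.*

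*Proof.* We compute $\Delta L$ with the top fields retained. Varying (4.2) and eliminating $\Gamma W$ by means of the definition of $F$ gives
$$\delta L=-Q\,(\delta U_2-\delta U_1)+\langle E\,\delta W-F\,\delta V_{12}\rangle+\Delta\theta, \tag{4.6}$$
where $\theta_i=-\operatorname{res}_z z^NW\delta V_i/(z+\lambda_i^{-1})$. On solutions of (4.1), $E$ and $F$ are $O(z^{1-N})$, so the first two terms vanish. Hence $\delta\Delta L=0$.

Conversely, suppose the expanded corner equations hold. They are independent of the top fields, which we provisionally set to zero. By (4.6), for $1\le j\le N-3$,
$$\frac{\partial\Delta L}{\partial V^{[j]}_{12}}=\sum_{n\ge1}\gamma_{N-2-j-n}F^{(n)},\qquad\frac{\partial\Delta L}{\partial W^{[j]}_3}=-T_3\sum_{n\ge1}\gamma_{N-2-j-n}E^{(n)} .$$
Since $\gamma_0=1$, these triangular systems give $F^{(n)}=E^{(n)}=0$ for $n\le N-3$.

Put $e=E^{(N-2)}$ and $f=F^{(N-2)}$, with subscripts indicating the face. The corner equations for $U_1$ and $U_{12}$ now read
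$$Q_{13}-Q_{12}=T_1e_{23},\qquad f_{12}=T_2Q_{13}-T_1Q_{23}. \tag{4.7}$$
The series $Q(\lambda,\mu)$ is symmetric and $e(\lambda,\mu)$ is skew-symmetric. Moreover $e$ has no poles, because $p$ and $q$ enter it only through $p\nabla_\lambda$ and $q\nabla_\mu$. The first equation in (4.7) shows that $Q$ has no pole in its second argument, and hence none in its first.

Let $\epsilon(\mu)=e(0,\mu)$, so $\epsilon(0)=0$. Setting $\lambda_2=0$ in (4.7) gives $Q(\lambda,\mu)=Q(\lambda,0)+T_\lambda\epsilon(\mu)$. By symmetry, $Q(\lambda,0)=Q(0,0)+\epsilon(\lambda)$. Thus
$$Q(\lambda,\mu)=Q(0,0)+\epsilon(\lambda)+T_\lambda\epsilon(\mu). \tag{4.8}$$
Using the symmetry of $Q$ once more, we get $\nabla_\lambda\epsilon(\mu)=\nabla_\mu\epsilon(\lambda)$.

Write $B(D(\lambda))\epsilon(\lambda)=\sum_k\kappa_k\epsilon^{(k)}\lambda^k$. The last identity becomes $D_i\epsilon^{(k)}=D_k\epsilon^{(i)}$. So there is a series $y$ with $D_ky=-\epsilon^{(k)}$ for all $k$, which means $\nabla_\lambda y=-\epsilon(\lambda)$.

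Now choose $v^{[N-2]}=y$ and $w^{[N-2]}=y+Q(0,0)$. This adds $T_\lambda T_\mu y-y-Q(0,0)$ to $Q$, so by (4.8) the new $Q$ is zero. Equations (4.7) remain valid for the new top fields, and they give $e=f=0$.

For uniqueness, let $y$ and $y'$ be the differences of the fields $v^{[N-2]}$ and $w^{[N-2]}$ of two extensions. Then $Q=0$ gives $T_\lambda T_\mu y=y'$, so $y=y'$ is constant. ∎

**Theorem 4.4.** *Let $N\ge3$, and let $\mathcal L$ be the 2-form (2.1) obtained from (4.2).*

*(a) Fields $v^{[j]},w^{[j]}$, $0\le j\le N-3$, solve the multi-time Euler–Lagrange equations of $\mathcal L$ if and only if they are the corresponding coefficients of a dressing solution of the $N$-th GD hierarchy.*

*(b) Substituting $v^{[j]}=\nu_j[w]$ in $\mathcal L$ gives a 2-form in the $N-2$ fields $w^{[0]},\dots,w^{[N-3]}$ with the same property.*

*(c) Substituting*
$$w(z)=\exp\big((T_{-1/z}-1)\varphi\big),\qquad v(z)=\exp\big((T^{-1}_{-1/z}-1)\varphi\big),$$
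*truncated at index $N-3$, gives a 2-form in a single field $\varphi$. Its multi-time Euler–Lagrange equations hold if and only if $\varphi-\log\tau$ is independent of $t_1,\dots,t_{N-2}$ for some tau function $\tau$ of the $N$-th GD hierarchy.*

*All three forms have polynomial coefficients and are closed on solutions. In each case a solution determines the Lax operator $P$ uniquely.*

*Proof.* Part (a) follows from Theorem 2.1, Proposition 4.3 and Theorem 4.2. The extension in Proposition 4.3 is unique up to a constant in $w^{[N-2]}$. Such a constant amounts to multiplying $\Phi$ on the right by an operator with constant coefficients, so it does not affect $P$.

For (b) and (c) we use Corollary 2.3. By (4.6), the corner expressions at a vertex with $|S|\le1$ belong only to the fields $W^{[j]}$. Those at a vertex with $|S|\ge2$ belong only to the fields $V^{[j]}$. In both families we include $j=0$. So each sum (2.4) involves just one family.

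In case (b), take symbols with respect to $w^{[i]}$. For $|S|\le1$, the sum (2.4) is the corner expression of $W^{[i]}$ itself. For $|S|\ge2$, it is the corner expression of $V^{[i]}$ plus multiples of those of $V^{[j]}$ with $j>i$. By descending induction on $i$, the Euler–Lagrange ideal is generated by the coefficients of all the substituted corner expressions. Part (b) now follows from (a).

In case (c), both $v^{[j]}$ and $w^{[j]}$ have the form
$$\frac{D_{j+1}\varphi}{j+1}+\big(\text{polynomial in derivatives of }\varphi\text{ of positive order with respect to }t_1,\dots,t_j\big). \tag{4.9}$$
Their symbols are thus $\xi_{j+1}/(j+1)$ plus a polynomial in $\xi_1,\dots,\xi_j$. Taking the coefficients of $\xi_{N-2},\xi_{N-3},\dots,\xi_1$ in (2.4) in turn, we again recover every corner expression.

So $\varphi$ is critical exactly when the fields (4.9) with $j\le N-3$ agree with those of a dressing solution. By (4.3), (4.9) and induction on $j$, this means $D_k\varphi=D_k\log\tau$ for $1\le k\le N-2$.

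Finally, $(d\mathcal L)_{ijk}$ is a homogeneous polynomial of positive weight, and all its partial derivatives lie in the Euler–Lagrange ideal. By Euler's identity it lies in that ideal itself. So $\mathcal L$ is closed on solutions, and the same follows for the forms in (b) and (c). ∎

### 4.4 The cases GD3 and GD4

Subscripts of lower case fields now denote derivatives.

For $N=3$ we compute $\ell_{12}$ modulo total derivatives, with no correction added to $L$. There are three contributions:

- the logarithm gives $\frac1{24}u_{11}^2-\frac18u_2^2-\frac13u_1u_3$;
- the term $(p-q)UU_{12}$ gives $\frac1{12}u_{11}^2-\frac14u_2^2+\frac13u_1u_3$;
- the term $U(U_2-U_1)U_{12}$ gives $-\frac12u_1^3$.

Since $\kappa_1\kappa_2=-\frac12$, we find
$$\mathcal L_{12}\equiv u_1^3-\tfrac14u_{11}^2+\tfrac34u_2^2 .$$
This is a Lagrangian for the potential Boussinesq equation $3u_{22}+u_{1111}+12u_1u_{11}=0$. After rescaling the times to $c=-3$, it is proportional to the coefficient found in [14].

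For $N=4$, the system (4.4) contains
$$v^{[1]}-w^{[1]}=u^2+u_1,\qquad u_2=D_1\big(v^{[1]}+w^{[1]}\big).$$
The first equation is the constraint observed in [14, Section 7.2]. It expresses that the $v^{[j]}$ are the coefficients of $\Phi^{-1}$. Theorem 4.2 also proves the conjecture made there that every fourth flow is trivial.

## 5 Conclusions

A Laurent expansion in the lattice parameters is enough to carry a pluri-Lagrangian 2-form to the continuum with exactly the expanded Euler–Lagrange equations. Leading order cancellation is unnecessary, and for the lattice GD Lagrangians with $N\ge4$ it is impossible. Dropping it gives pluri-Lagrangian structures for all GD hierarchies with $N\ge3$, including scalar ones.

The results are formal and use infinitely many times. In general the coefficients $\mathcal L_{ij}$ contain derivatives with respect to times other than $t_1,t_i,t_j$, and we have not studied their elimination. Nor have we treated the equations H2 and H3$_{\delta=1}$, for which the difficulty described in [14] is of a different kind.
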